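\documentclass[11pt]{article}

\usepackage{amssymb,amsthm,mathtools,mathrsfs}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\emphd}[1]{\textbf{\textsf{#1}}}
\numberwithin{equation}{section}

\begin{document}

\title{Real-analytic finitely forcible kernels: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A question of Lov\'asz and Szegedy on smooth finitely forcible kernels was
recently settled by Zhang, who showed that certain nonconstant real-analytic
kernels $W_\lambda$, $0<\lambda\leq1/128$, are finitely forcible.  We give a
short elementary proof, based on a three-term recurrence for moments of the
degree function.  It covers every $0<\lambda<1$ and shows that the simple
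bipartite graphs on at most $20$ vertices force $W_\lambda$ among all
real-valued kernels.
\end{abstract}

\section{Introduction}

In the theory of dense graph limits, a large graph is described by the
densities of small graphs in it, and a convergent sequence of graphs by a
function of two variables \cite{LS06,Lov12}.  This note concerns functions
that can be recognized from finitely many of these densities.

Let $\W$ be the space of \emphd{kernels}, that is, of bounded symmetric
measurable functions $W\colon[0,1]^2\to\R$.  Those with values in $[0,1]$ are
\emphd{graphons}.  A finite simple graph $F$ has \emphd{homomorphism density}
\[
 t(F,W)=\int_{[0,1]^{V(F)}}\prod_{ij\in E(F)}W(x_i,x_j)\prod_{i\in V(F)}\dd x_i .
\]
We call $U$ and $W$ \emphd{weakly isomorphic} when $t(F,U)=t(F,W)$ for all
such $F$.  The kernel $W$ is \emphd{finitely forcible} in $\W$ when some
finite set of these equations, in the unknown $U\in\W$, implies all the
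others.  Forcibility among graphons is defined in the same way.

The basic finitely forcible graphons are the constants \cite{Tho87,CGW89} and
the step graphons \cite{LSos08}.  Lov\'asz and Szegedy \cite{LS11} found
examples of other kinds, and Cooper, Kr\'al' and Martins \cite{CKM18} showed
that an arbitrary graphon can be embedded in a finitely forcible one.
Question~1 of \cite{LS11} asks for a nonconstant example that is continuous or
smooth.  Zhang \cite{Zha26} gave examples that are even \emphd{real analytic},
meaning that they extend analytically to a neighborhood of the square.  For
$\lambda\leq1/128$, and with a different finite family of graphs, the following
is Zhang's theorem \cite[Theorem~1.1]{Zha26}.  Throughout, $\mathscr F$ is the
family of simple bipartite graphs on at most $20$ vertices.

\begin{thm}\label{thm:main}
Let $0<\lambda<1$.  The function
\[
 W_\lambda(x,y)=\frac12+\frac{\cos(\pi x)+\cos(\pi y)}8
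 +\frac{\cos(\pi x)\cos(\pi y)}{16}
 +\sum_{n=2}^\infty\lambda^n\cos(n\pi x)\cos(n\pi y)
\]
is a nonconstant real-analytic kernel.  If $U\in\W$ and
$t(F,U)=t(F,W_\lambda)$ for all $F\in\mathscr F$, then
\[
 U(x,y)=W_\lambda(\varphi(x),\varphi(y))\qquad\text{a.e.}
\]
for some measure-preserving map $\varphi\colon[0,1]\to[0,1]$.  In particular,
$W_\lambda$ is finitely forcible in $\W$.  Distinct values of $\lambda$ give
kernels that are not weakly isomorphic.
\end{thm}

As noted in \cite{Zha26}, the first three terms of $W_\lambda$ add up to
$\frac14+\frac1{16}(2+\cos\pi x)(2+\cos\pi y)\in[\frac5{16},\frac{13}{16}]$,
and the series is at most $\lambda^2/(1-\lambda)$ in absolute value.  So for
$\lambda\leq1/128$ we obtain a graphon with values in $(1/4,7/8)$.

Zhang's proof, the only earlier one we know, forces a polynomial identity
between the degrees of $U$ and its codegree function $\int U(x,z)U(z,y)\dd z$.
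It then splits the integral operator of $U$ and uses positivity to keep the
degrees away from the poles of a rational function.  This justifies a Chebyshev
expansion beyond $[-1,1]$, which yields the degree distribution.  Finally, $U$
is recovered from its codegree function by operator square roots and a trace
formula.

Two changes make these steps unnecessary.  First, we force an identity for $U$
itself, testing it on a four-cycle so that only simple graphs occur.  No square
root is then needed.  Second, and this is the main point, we find the degree
distribution \emph{before} dividing by anything.  Integrating the identity
against monomials gives a recurrence that determines all moments of the degree
(Lemma~\ref{lem:moments}).  Once the distribution is known, the denominator is
automatically positive.  The only tools are Fubini's theorem, a geometric
series and the Weierstrass approximation theorem.

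Besides the kernels themselves, we take from \cite{Zha26} the use of the
rescaled degree as a coordinate, the idea of forcing a rational identity with
its denominator cleared together with the action of the kernel on the constant
and degree functions, and the passage from moments to $\varphi$
(Lemma~\ref{lem:coordinate}).  The four-cycle test is a case of a construction
of Lov\'asz and Szegedy \cite[Lemma~3.4]{LS11}.  Our recurrence is similar in
spirit to characterizations of distributions by conditional moments, such as
Bryc's \cite{Bry01}.  No result of these papers is assumed below.

\paragraph{Organization.}
Two standard lemmas are proved in Section~2.  In Section~3 we find identities
satisfied by $W_\lambda$ and show that they determine the moments of the
degree.  Theorem~\ref{thm:main} is deduced in Section~4.

\section{Preliminaries}

\subsection{Kernels and distributions}

Unless a domain is shown, each variable is integrated over $[0,1]$.  The
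\emphd{degree function} of a kernel $U$ is $d_U(x)=\int U(x,y)\dd y$.  The
\emphd{distribution} of a measurable function on $[0,1]$ is the image of
Lebesgue measure under it, and $\varphi\colon[0,1]\to[0,1]$ is
\emphd{measure preserving} when its distribution is uniform.  In that case a
change of variables shows that $W^\varphi(x,y)=W(\varphi(x),\varphi(y))$ is
weakly isomorphic to $W$.

\begin{lem}\label{lem:coordinate}
Let $D\colon[0,1]\to\R$ be a bounded measurable function with
$\int D(x)^n\dd x=\int\cos^n(\pi x)\dd x$ for all $n\geq0$.  Then
$D(x)=\cos(\pi\varphi(x))$ a.e.\ for some measure-preserving $\varphi$.
\end{lem}

\begin{proof}
By the Weierstrass theorem, two compactly supported probability measures with
equal moments coincide.  So $D$ is distributed as $\cos(\pi x)$.  In particular
$|D|\leq1$ a.e., and $\varphi=\pi^{-1}\arccos D$, set to $0$ where $|D|>1$, is
distributed as $\pi^{-1}\arccos(\cos\pi x)=x$.
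\end{proof}

\subsection{Identities forced by simple graphs}

\begin{lem}\label{lem:forcing}
Let $f,g$ be real polynomials in two variables of total degree at most $4$,
and for each kernel $U$ write
\[
 K_U(x,y)=f(d_U(x),d_U(y))\,U(x,y)+g(d_U(x),d_U(y)).
\]
Let $U,W$ be kernels with $t(F,U)=t(F,W)$ for all $F\in\mathscr F$.
\begin{enumerate}
\item[\textup{(i)}] If $\int K_W(x,y)\dd y=0$ for a.e.\ $x$, then
 $\int K_U(x,y)\dd y=0$ for a.e.\ $x$.
\item[\textup{(ii)}] If $K_W=0$ a.e., then $K_U=0$ a.e.
\end{enumerate}
\end{lem}

\begin{proof}
Consider
\begin{align*}
 I(U)&=\int K_U(x,y)K_U(x,y')\dd x\dd y\dd y',\\
 J(U)&=\int K_U(x,y)K_U(x,y')K_U(x',y)K_U(x',y')\dd x\dd x'\dd y\dd y'.
\end{align*}
Multiplied out, each is a linear combination, with coefficients depending only
on $f$ and $g$, of integrals
\[
 \int\prod_{ij\in E(G)}U(x_i,x_j)\prod_{i\in V(G)}d_U(x_i)^{k_i}\dd x_i ,
\]
where $G$ is a subgraph of the four-cycle and $\sum_i k_i\leq16$.  Such an
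integral equals $t(F,U)$, where $F\in\mathscr F$ is obtained by attaching $k_i$
new leaves to each vertex $i$ of $G$.  Hence $I(U)=I(W)$ and $J(U)=J(W)$.

Since $I(U)=\int\bigl(\int K_U(x,y)\dd y\bigr)^2\dd x$, part (i) follows.  In
(ii) we have
\[
 \iint\Bigl(\int K_U(x,y)K_U(x,y')\dd x\Bigr)^2\dd y\dd y'=J(U)=J(W)=0,
\]
so the inner integral vanishes for a.e.\ $(y,y')$.  Integrating it over
$B\times B$ gives $\int\bigl(\int_BK_U(x,y)\dd y\bigr)^2\dd x=0$ for every
measurable $B\subseteq[0,1]$.  Thus $K_U$ has integral zero on every measurable
rectangle, and so $K_U=0$ a.e.
\end{proof}

\section{Basic properties of \texorpdfstring{$W_\lambda$}{W-lambda}}

Let $0<\lambda<1$ and write $W=W_\lambda$.  Put
\[
 \kappa=\frac{1+\lambda^2}{2\lambda},\qquad
 \sigma=\frac{1-\lambda^2}{2\lambda},\qquad
 q(s,t)=s^2-2\kappa st+t^2+\sigma^2 ,
\]
so that $\kappa>1$ and $\sigma^2=\kappa^2-1$.  To any kernel $U$ we attach the
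function $D_U=8d_U-4$ and the kernel
\begin{equation}\label{eq:P}
 P_U(x,y)=2U(x,y)-\frac{D_U(x)+D_U(y)}4
 +\Bigl(2\lambda-\frac18\Bigr)D_U(x)D_U(y).
\end{equation}
The coefficients are chosen to make $P_W$ the classical Poisson kernel of the
cosine basis.

\begin{prop}\label{prop:target}
The kernel $W$ is nonconstant and real analytic, $D_W(x)=\cos(\pi x)$, and
$q>0$ on $[-1,1]^2$.  For all $x,y\in[0,1]$, the pair $(D,P)=(D_W,P_W)$
satisfies
\begin{align}
 \int P(x,z)D(z)^k\dd z&=\lambda^kD(x)^k\qquad(k=0,1),\label{eq:linear}\\
 q(D(x),D(y))\,P(x,y)&=\sigma\bigl(\kappa-D(x)D(y)\bigr).\label{eq:rational}
\end{align}
\end{prop}

\begin{proof}
The series defining $W$ converges uniformly, and termwise integration gives
$d_W(x)=\frac12+\frac18\cos(\pi x)$.  Hence $W$ is nonconstant,
$D_W(x)=\cos(\pi x)$, and
\[
 P_W(x,y)=1+2\sum_{n=1}^\infty\lambda^n\cos(n\pi x)\cos(n\pi y).
\]
Orthogonality of the cosines now yields \eqref{eq:linear}.  Summing a geometric
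series, we have
\[
 1+2\sum_{n=1}^\infty\lambda^n\cos(n\theta)
 =\operatorname{Re}\frac{1+\lambda e^{i\theta}}{1-\lambda e^{i\theta}}
 =\frac{\sigma}{\kappa-\cos\theta}.
\]
Average this over the two values $\theta=\pi(x\pm y)$.  With
$c_\pm=\cos(\pi(x\pm y))$, the result is
\begin{equation}\label{eq:poisson}
 P_W(x,y)=\frac\sigma2\Bigl(\frac1{\kappa-c_+}+\frac1{\kappa-c_-}\Bigr).
\end{equation}
As $\kappa>1$, the right side is real analytic on $\R^2$, so $W$ is real
analytic by \eqref{eq:P}.  Finally, let $s=\cos(\pi x)$ and $t=\cos(\pi y)$.
Then $c_++c_-=2st$ and $c_+c_-=s^2+t^2-1$.  Therefore
$q(s,t)=(\kappa-c_+)(\kappa-c_-)>0$, and multiplying \eqref{eq:poisson} by this
number gives \eqref{eq:rational}.
\end{proof}

These identities already determine the moments of $D$.  In the next lemma we
assume neither $|D|\leq1$ nor any positivity of $P$.

\begin{lem}\label{lem:moments}
Let $D,\tilde D\colon[0,1]\to\R$ be bounded and measurable, and let
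$P,\tilde P$ be kernels.  If both $(D,P)$ and $(\tilde D,\tilde P)$ satisfy
\eqref{eq:linear} and \eqref{eq:rational} almost everywhere, then
$\int D(x)^n\dd x=\int\tilde D(x)^n\dd x$ for all $n\geq0$.
\end{lem}

\begin{proof}
For $i,j\geq0$ put
\[
 m_i=\int D(x)^i\dd x,\qquad
 a_{i,j}=\iint D(x)^iD(y)^jP(x,y)\dd x\dd y .
\]
The symmetry of $P$ and \eqref{eq:linear} give
\begin{equation}\label{eq:boundary}
 a_{i,0}=a_{0,i}=m_i,\qquad a_{i,1}=\lambda m_{i+1}.
\end{equation}
Multiplying \eqref{eq:rational} by $D(x)^iD(y)^j$ and integrating gives
\begin{equation}\label{eq:recurrence}
 a_{i+2,j}-2\kappa a_{i+1,j+1}+a_{i,j+2}
 =\sigma\kappa\,m_im_j-\sigma\,m_{i+1}m_{j+1}-\sigma^2a_{i,j}.
\end{equation}
The same relations hold for the numbers $\tilde m_i,\tilde a_{i,j}$ defined
from $(\tilde D,\tilde P)$.

By \eqref{eq:boundary} it suffices to show that $a_{i,j}=\tilde a_{i,j}$, which
we do by induction on $n=i+j$.  For $n=0$ both sides equal $1$.  Let $n\geq1$
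and put
\[
 b_j=a_{n-j,j}-\tilde a_{n-j,j}\qquad(0\leq j\leq n).
\]
When $i+j=n-2$, the right side of \eqref{eq:recurrence} involves only $a_{i,j}$
and moments $m_k=a_{k,0}$ with $k<n$, so by induction it is the same for the
two pairs.  Subtracting, and using \eqref{eq:boundary} as well, we get
\[
 b_j-2\kappa b_{j+1}+b_{j+2}=0\quad(0\leq j\leq n-2),
 \qquad b_1=\lambda b_0,\qquad b_n=b_0 .
\]
Since $1-2\kappa\lambda+\lambda^2=0$, the first two relations imply
$b_j=\lambda^jb_0$ for $0\leq j\leq n$.  The third then reads
$\lambda^nb_0=b_0$.  As $\lambda^n\neq1$, every $b_j$ is zero.
\end{proof}

\section{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:target}, $W=W_\lambda$ is nonconstant and real
analytic.  Suppose that $U\in\W$ and $t(F,U)=t(F,W)$ for all $F\in\mathscr F$.
By \eqref{eq:P}, each of the functions
\begin{gather*}
 P_U(x,y)D_U(y)^k-\lambda^kD_U(x)^k\qquad(k=0,1),\\
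 q(D_U(x),D_U(y))\,P_U(x,y)-\sigma\bigl(\kappa-D_U(x)D_U(y)\bigr)
\end{gather*}
has the form $K_U$ of Lemma~\ref{lem:forcing}, with $f,g$ independent of $U$,
$\deg f\leq2$ and $\deg g\leq4$.  Apply part (i) of that lemma to the first
line and part (ii) to the second.  Since $(D_W,P_W)$ satisfies
\eqref{eq:linear} and \eqref{eq:rational}, so does $(D_U,P_U)$, almost
everywhere.

By Lemma~\ref{lem:moments}, $D_U$ has the same moments as $D_W(x)=\cos(\pi x)$.
Lemma~\ref{lem:coordinate} then provides a measure-preserving $\varphi$ with
$D_U=D_W\circ\varphi$ a.e.  In particular $|D_U|\leq1$ a.e., so we may divide
by $q$ in \eqref{eq:rational}:
\[
 P_U(x,y)=\frac{\sigma\bigl(\kappa-D_U(x)D_U(y)\bigr)}{q(D_U(x),D_U(y))}
 =P_W(\varphi(x),\varphi(y))\qquad\text{a.e.}
\]
Now \eqref{eq:P} gives $U=W^\varphi$ a.e., and hence $U$ is weakly isomorphic
to $W$.

Lastly, suppose that $W_\mu$ is weakly isomorphic to $W_\lambda$, where
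$0<\mu<1$, and take $U=W_\mu$ above.  Then
$\cos(\pi x)=D_U(x)=\cos(\pi\varphi(x))$ a.e., so $\varphi(x)=x$ a.e.\ and
$W_\mu=W_\lambda$ a.e.  Comparing the coefficients of
$\cos(2\pi x)\cos(2\pi y)$ gives $\mu^2=\lambda^2$, that is, $\mu=\lambda$.
\end{proof}

\section*{AI Declaration}

The argument and the text of this note were produced by Claude, an AI system
developed by Anthropic, starting from \cite{Zha26}.

\end{document}
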